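\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[On the $k$-th Milnor and Tjurina numbers]{On the $k$-th Milnor and Tjurina numbers: exact formulas and a sharp bound by the weights}
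\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tjurina Number, Weighted Homogeneous Singularity, Koszul Complex}
\subjclass[2020]{Primary 14B05; Secondary 32S05, 13D40}

\begin{abstract}
Let $f$ define an isolated hypersurface singularity, and let $\mu_k$ and $\tau_k$ be the colengths of $\m^kJ(f)$ and $(f,\m^kJ(f))$. For weighted homogeneous $f$, Hu, Yau and Zuo expressed these numbers through the gap numbers of a filtration. We give a formula for $\mu_k$ that needs neither homogeneity nor gap numbers. When the singular locus of the tangent cone has dimension at most two, and so for every surface singularity, it is a finite sum indexed by a basis of one free module. For weighted homogeneous polynomials in three variables we prove a sharp upper bound for every $\tau_k$ in terms of the weights alone, and we determine when it is attained. It follows that, in three variables, the lower bound conjectured by Hussain, Liu, Yau and Zuo for Brieskorn--Pham weights is an upper bound, and it can be strict. We also bound $\mu_k$ sharply for all isolated singularities in at most four variables, and we compute the two cases in which the table of Hu, Yau and Zuo has only an inequality.
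\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\OO=\C[[x_1,\ldots,x_n]]$ with $n\ge2$, and let $\m$ be its maximal ideal. We consider a series $f\in\m^2$ with an isolated critical point. Its partial derivatives $f_1,\ldots,f_n$ generate the Jacobian ideal $J(f)$. For $k\ge0$, the $k$-th Milnor and Tjurina numbers of $f$ are
\[
\mu_k=\dim\OO/\m^kJ(f),\qquad \tau_k=\dim\OO/(f,\m^kJ(f)),
\]
and their Hilbert--Poincar\'e series are
\[
\mathbb M_f(t)=\sum_{k\ge0}\mu_kt^k,\qquad \mathbb A_f(t)=\sum_{k\ge0}\tau_kt^k .
\]
The underlying algebras occur in the Mather--Yau theorem \cite{MY} and in its extension by Greuel and Pham \cite{GP}. We call a polynomial $f$ weighted homogeneous with weights $w_1\ge\cdots\ge w_n$ if these are positive rational numbers and every monomial of $f$ has weighted degree $1$. The weights then determine the numbers with $k=0$.

\begin{thm}[Milnor--Orlik \cite{MO}]
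If $f$ is weighted homogeneous with an isolated critical point, then $\mu_0=\tau_0=\prod_i(1/w_i-1)$.
\end{thm}

Hussain, Liu, Yau and Zuo \cite{HLYZ} began the search for an analogue for all $k$. They conjectured a lower bound for $\tau_k$ in terms of the weights \cite[Conjecture 1.1]{HLYZ}. When all $1/w_i$ are integers, it says that the Brieskorn--Pham polynomial $\sum x_i^{1/w_i}$ has the smallest $\tau_k$ among the singularities with these weights.

Hu, Yau and Zuo \cite[Main Theorem C]{HYZ} then expressed $\mathbb M_f$ and $\mathbb A_f$, for weighted homogeneous $f$, through the gap numbers and graded pieces of a filtration which has to be found one step at a time. In three variables they evaluated this expression on seven normal forms \cite[Main Theorem D]{HYZ}. In two cases of the seventh form they obtained only an inequality.

Without homogeneity, formulas for all $\mu_k$ were found for plane curves by Ribeiro and Fern\'andez-P\'erez \cite{RF}, and for germs with smooth projectivized tangent cone by Liu, Yau and Zhang \cite{LYZ}. The minima of $\mu_k$ and $\tau_k$ at fixed multiplicity are determined in \cite{HYYZ}. An example in \cite{FGRS} shows that terms of higher weight can change $\mu_k$.

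To state our results, let $r+1$ be the multiplicity of $f$ and $F$ its initial form. Let $s$ be the dimension of the critical locus of $F$ in $\C^n$, so that $0\le s\le n-1$. Put $a_+=\max\{a,0\}$. For integers $1\le D_1\le\cdots\le D_{n-1}$ define
\begin{equation}\label{eq:B}
\sum_{k\ge0}B_k(D_1,\ldots,D_{n-1})\,t^k=\frac{t}{(1-t)^{n+1}}\sum_{i=0}^{n-1}\prod_{j=1}^{i}(1-t^{D_j}).
\end{equation}
This is the value of $\mu_k-\mu_0$ for $\sum x_i^{D_i+1}$ when $D_n\ge D_{n-1}$. Finally, let $H_i$ be the Koszul homology of the partial derivatives over the extended Rees algebra of $\m$; see Section \ref{sec:Rees}.

\begin{mainthm}\label{thm:A}
For every isolated hypersurface singularity,
\[
\mathbb M_f(t)=\frac{\mu_0}{1-t}+\frac{1-(1-t^r)^n}{t^{r-1}(1-t)^{n+1}}+\mathbb E_f(t),
\qquad
\mathbb E_f(t)=t^{-r}\sum_{i=1}^{s-1}(-1)^{i-1}\Hilb(H_i,t).
\]
\begin{enumerate}
\item One has $\mu_k=\mu_0+B_k(r,\ldots,r)$ for all $k$ if and only if $s\le1$. If $s\ge2$, then $\mathbb E_f$ has a pole of order exactly $s$ at $t=1$.
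\item If $s=2$, then for all $k\ge0$
\[
\mu_k=\mu_0+B_k(r,\ldots,r)+\sum_{i=1}^{\lambda}(k-\epsilon_i)_+,\qquad \epsilon_i=(n-1)(r-1)+1-\nu_i .
\]
Here $\nu_1,\ldots,\nu_\lambda$ are the degrees of a basis of the free module $\overline\Gamma$ of Definition \ref{def:Gamma}.
\end{enumerate}
If $f$ is weighted homogeneous, then $\mathbb A_f(t)=\mathbb M_f(t)-t^2/(1-t)^{n+1}$.
\end{mainthm}

Part (1) contains the formulas for $\mu_k$ in \cite{RF} and \cite{LYZ} and gives their exact range of validity. Parts (1) and (2) together cover every singularity in three variables.

Now let $f(x,y,z)$ be weighted homogeneous. If $w_2>w_3$, the integers $\nu_i$ can be read from a single plane curve. Set
\[
g(X,u)=u^{-r-1}f(uX,u,u),\qquad T=\C[[X,u]]/(g,\,g_X,\,ug_u).
\]
Let $T^{\ge\alpha}$ be spanned by the monomials $X^iu^j$ with $i(w_1-w_2)+jw_2\ge\alpha$, and $T_{\le\beta}$ by those with $i(w_1-w_3)+jw_3\le\beta$.

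\begin{mainthm}\label{thm:B}
Let $f(x,y,z)$ be weighted homogeneous with an isolated critical point and $w_2>w_3$. Then $T$ has finite dimension. Choose a basis of $T$ adapted to both filtrations, and let $(\alpha_i,\beta_i)$ be the levels of its $i$-th vector. Then for all $k\ge0$
\[
\tau_k=\prod_{i=1}^3\Big(\frac1{w_i}-1\Big)+B_k(r,r)-\binom{k+1}{3}
+\sum_{i=1}^{\dim T}\Big(k-2r+1+\frac{\beta_i-\alpha_i}{w_2-w_3}\Big)_+ .
\]
\end{mainthm}

The last sum depends on the coefficients of $f$. Thus neither the weights nor a normal form with the same weights determine $\tau_k$ in general. The Milnor--Orlik theorem does extend to all $k$ as a sharp inequality.

\begin{mainthm}\label{thm:C}
Let $f(x,y,z)$ be any weighted homogeneous polynomial with an isolated critical point, and put $D_i=\lceil1/w_i\rceil-1$. Then for all $k\ge0$
\[
\tau_k\le\prod_{i=1}^3\Big(\frac1{w_i}-1\Big)+B_k(D_1,D_2)-\binom{k+1}{3}.
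\]
The following are equivalent:
\begin{enumerate}
\item[(a)] equality holds for all $k$;
\item[(b)] equality holds for one $k\ge D_1+D_2-1$;
\item[(c)] either $D_1=D_2$, or $f\equiv x^{D_1+1}\bmod\m^{D_2+1}$ after a weight-preserving change of coordinates.
\end{enumerate}
\end{mainthm}

When the $1/w_i$ are integers, the right side is the value for the Brieskorn--Pham polynomial. In three variables this polynomial therefore has the \emph{largest} $\tau_k$ for its weights. Examples \ref{ex:1} and \ref{ex:2} show that the inequality can be strict, so \cite[Conjecture 1.1]{HLYZ} is false.

We do not know whether the bound by the weights holds for all $f$ when $n\ge4$. We prove instead a bound by Teissier's numbers $\mu^{(i)}$, the Milnor numbers of the restrictions of $f$ to general $i$-dimensional linear subspaces \cite{T73}.

\begin{mainthm}\label{thm:D}
Let $f$ be any isolated hypersurface singularity. Let $D_1\le\cdots\le D_{n-1}$ be integers such that $\mu^{(i)}\le D_1\cdots D_i$ for $1\le i\le n-1$, and $D_i=r$ for $i\le n-3$. Then for all $k\ge0$
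\[
\tau_k+\binom{k+n-2}{n}\le\mu_k\le\mu_0+B_k(D_1,\ldots,D_{n-1}),
\]
with equalities for $\sum x_i^{D_i+1}$ when $D_n\ge D_{n-1}$.
\end{mainthm}

For $n\le4$ one can always take $D_i=\lceil\mu^{(i)}/\mu^{(i-1)}\rceil$, because $\mu^{(1)}=r$ and these ratios are nondecreasing \cite{T77}. If $n=4$, the $1/w_i$ are integers, and $f(x_1,x_2,0,0)$ and $f(x_1,x_2,x_3,0)$ have isolated critical points, one can take $D_i=1/w_i-1$. Main Theorem \ref{thm:C} needs a different argument, since $\mu^{(2)}$ is not determined by the weights \cite{BS}.

Our starting point is the extended Koszul complex of \cite{HYZ}, which uses an extra variable of degree $-1$. We give all partial derivatives the same degree, and we study the homology itself rather than its truncations. When $s=2$, only $H_1$ survives. By duality it is a reflexive, hence free, module over a polynomial ring in two variables.

Section \ref{sec:Prelim} contains two elementary computations. Section \ref{sec:Rees} proves Main Theorem \ref{thm:A}, Section \ref{sec:Three} proves Main Theorems \ref{thm:B} and \ref{thm:C}, and Section \ref{sec:Sectional} proves Main Theorem \ref{thm:D}. Section \ref{sec:Appl} gives the counterexamples, and closed formulas for the two cases left open in \cite{HYZ}.

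\section{First Relations for the Series $\mathbb M(t)$ and $\mathbb A(t)$}\label{sec:Prelim}
We write $J=J(f)$ and put $\m^j=\OO$ for $j\le0$. Note that $\mu_k-\mu_0=\dim J/\m^kJ$.

\subsection{Passing from $\mu_k$ to $\tau_k$}
The equality in the next lemma is due to \cite{HLYZ}. It reduces all our theorems to statements about $\mu_k$.

\begin{lem}\label{lem:tau}
One has $\mu_k-\tau_k\ge\binom{k+n-2}{n}$, with equality if $f$ is weighted homogeneous.
\end{lem}
\begin{proof}
The left side is the colength of $(\m^kJ:f)$. This ideal lies in $\m^{k-1}$, because $\m^kJ\subseteq\m^{k+r}$. It equals $\m^{k-1}$ if $f\in\m J$.
\end{proof}

\subsection{Brieskorn--Pham Singularities}
\begin{lem}\label{lem:BP}
If $f=\sum x_i^{D_i+1}$ with $D_1\le\cdots\le D_n$, then $\mu_k-\mu_0=B_k(D_1,\ldots,D_{n-1})$.
\end{lem}
\begin{proof}
Write a monomial of $J$ as $x_{i+1}^{D_{i+1}}v$ with $i$ minimal, so that $v\notin(x_1^{D_1},\ldots,x_i^{D_i})$. It lies outside $\m^kJ$ exactly when $\deg v<k$. Counting these $v$ gives the $i$-th term of \eqref{eq:B}.
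\end{proof}

\section{The Koszul Complex over the Extended Rees Algebra}\label{sec:Rees}
\subsection{The Complex}
Let
\[
R=\bigoplus_{j\in\mathbb Z}\m^ju^{-j}\subseteq\OO[u,u^{-1}],\qquad X_i=x_i/u,\qquad \deg X_i=1,\quad\deg u=-1 .
\]
We have $R[1/u]=\OO[u,u^{-1}]$ and $R/u^NR=\C[X_1,\ldots,X_n,u]/(u^N)$. In particular $R$ is regular.

\begin{defn}
Put $\tilde f_i=u^{-r}f_i\in R_r$ and $I=(\tilde f_1,\ldots,\tilde f_n)$. Let $\Kos_*(\tilde f)$ be the graded Koszul complex of these elements, with terms $R(-ir)^{\binom ni}$, and let $H_i$ be its homology.
\end{defn}

Modulo $u$, the ideal $I$ becomes the Jacobian ideal $J(F)$.

\begin{lem}\label{lem:height}
For $i\ge1$, the module $H_i$ is killed by a power of $u$, and it vanishes if $i\ge s$. The height of $I$ is $\min\{n,n+1-s\}$.
\end{lem}
\begin{proof}
After inverting $u$, the complex is that of the regular sequence $f_1,\ldots,f_n$. This gives the first claim. The only minimal prime of $I$ not containing $u$ is $(X_1,\ldots,X_n)$, of height $n$. The ideal $(I,u)$ has height $n+1-s$. This gives the height of $I$, and $H_i=0$ for $i>n-\operatorname{ht}I$ by \cite[Theorem 1.6.16]{BH}.
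\end{proof}

\begin{prop}\label{prop:euler}
For every integer $k$, with $B_k=0$ when $k\le0$,
\[
\dim J/\m^kJ=B_k(r,\ldots,r)+\sum_{i\ge1}(-1)^{i-1}\dim(H_i)_{k+r}.
\]
\end{prop}
\begin{proof}
The part of $\Kos_*(\tilde f)$ of degree $k+r$ is a subcomplex of the Koszul resolution of $\OO/J$. The quotient complex $C_*$ has terms $C_i=(\OO/\m^{k-(i-1)r})^{\binom ni}$. The long exact sequence gives $H_{i+1}(C_*)\cong(H_i)_{k+r}$ for $i\ge1$. The cokernel of $C_2\to C_1$ is $J/\m^kJ$.

The Euler characteristic of $C_n\to\cdots\to C_1$ now gives the claim, since $\sum_{i\ge1}(-1)^{i-1}\dim C_i$ has generating series
\[
\frac{t}{(1-t)^{n+1}}\sum_{i\ge1}(-1)^{i-1}\binom ni t^{(i-1)r}
=\frac{1-(1-t^r)^n}{t^{r-1}(1-t)^{n+1}}=\sum_kB_k(r,\ldots,r)t^k.\qedhere
\]
\end{proof}

\subsection{Representation of $H_1$}
In this subsection $s=2$. Choose linear coordinates such that $\C[X_1,\ldots,X_n]/J(F)$ is finite over $S=\C[X_{n-1},X_n]$. Let $K$ be the fraction field of $S$.

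\begin{defn}\label{def:Gamma}
Let
\[
V=K[X_1,\ldots,X_{n-2}][[u]]\big/(\tilde f_1,\ldots,\tilde f_n),\qquad\lambda=\dim_KV .
\]
Let $\Gamma\subseteq V$ be the $S$-span of the monomials in $X_1,\ldots,X_{n-2},u$. Let $\overline\Gamma\subseteq V$ be the intersection of the localizations of $\Gamma$ at the height one primes of $S$.
\end{defn}

Denote by $\q$ the intersection of the primary components of $I$ of height $n-1$.

\begin{lem}\label{lem:Gamma}
The module $\Gamma$ is isomorphic to $R/\q$ and is finite over $S$. The module $\overline\Gamma$ is graded and free of rank $\lambda$.
\end{lem}
\begin{proof}
The primes of $\q$ contain $u$ and correspond to the two-dimensional components of the critical locus of $F$. Take any $N$ with $u^N\in\q$. Then $R/(I,u^N)$ is finite over $S$. Its submodule $\q/(I,u^N)$ has dimension at most one, and the quotient $R/\q$ is torsion-free over $S$. Hence
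\[
V/u^NV=R/(I,u^N)\otimes_SK=R/\q\otimes_SK .
\]
This holds for all large $N$, so $u^NV=0$ by Nakayama's lemma, and $\Gamma\cong R/\q$. The module $\overline\Gamma$ is the double dual of $\Gamma$. A graded reflexive module over $S$ is free, as $\dim S=2$.
\end{proof}

\begin{prop}\label{prop:dual}
There is a graded isomorphism $H_1\cong\Hom_S(\Gamma,S)(n-3-nr)$.
\end{prop}
\begin{proof}
The ideal $I$ has grade $n-1$, and $\q/I$ has grade at least $n$. By \cite[Theorem 1.6.16]{BH},
\[
H_1\cong\Ext^{n-1}_R(R/I,R)(-nr)\cong\Ext^{n-1}_R(\Gamma,R)(-nr).
\]
The radical of $\q$ contains $u$ and $J(F)$. So for each $i\le n-2$ the ideal $\q$ contains a homogeneous monic polynomial $G_i\in S[X_i]$. Take $u^N\in\q$, and put
\[
C=R/(u^N,G_1,\ldots,G_{n-2}),\qquad\delta=\sum\deg G_i-N .
\]
This is the quotient by a regular sequence of total degree $\delta$. Therefore $\Ext^{n-1}_R(\Gamma,R)\cong\Hom_C(\Gamma,C)(\delta)$.

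The $S$-module $C$ has a basis of monomials. The $C$-module $\Hom_S(C,S)$ is freely generated by the functional taking the coefficient of $u^{N-1}\prod X_i^{\deg G_i-1}$. This monomial has degree $\delta-n+3$, so $\Hom_S(C,S)\cong C(\delta-n+3)$. Hence $\Hom_C(\Gamma,C)(\delta)\cong\Hom_S(\Gamma,S)(n-3)$.
\end{proof}

\subsection{Proof of Main Theorem \ref{thm:A}}
The formulas for $\mathbb M_f$ and $\mathbb A_f$ follow from Proposition \ref{prop:euler} and Lemmas \ref{lem:height} and \ref{lem:tau}. In particular $\mathbb E_f=0$ if $s\le1$.

Let $s\ge2$. For $i\ge1$ the module $H_i$ is supported on $V(I,u)$, which has dimension $s$. Let $\mathfrak p$ define an $s$-dimensional component. It is minimal over $I$ and has height less than $n$. The Koszul complex on $n$ elements therefore has Euler characteristic zero at $\mathfrak p$ \cite[Theorem 4.7.6]{BH}. That is,
\[
\sum_{i\ge1}(-1)^{i-1}\operatorname{length}(H_i)_{\mathfrak p}=\operatorname{length}(R/I)_{\mathfrak p}.
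\]
So $(1-t)^s\mathbb E_f(t)$ takes at $t=1$ the positive value $\sum_{\mathfrak p}\operatorname{length}(R/I)_{\mathfrak p}\deg(R/\mathfrak p)$. This proves (1).

If $s=2$, then $\Hom_S(\Gamma,S)=\Hom_S(\overline\Gamma,S)\cong\bigoplus_iS(\nu_i)$. Since $\dim S_j=(j+1)_+$, Proposition \ref{prop:dual} gives $\dim(H_1)_{k+r}=\sum_i(k-\epsilon_i)_+$. This proves (2).\qed

\section{The Weighted Homogeneous Case in Three Variables}\label{sec:Three}
In this section $f(x,y,z)$ is weighted homogeneous, and $X,Y,Z$ stand for $x/u,y/u,z/u$.

\subsection{The Tangent Cone}
\begin{lem}\label{lem:cone}
One has $r=\lceil1/w_1\rceil-1$, and some partial derivative of $F$ contains the monomial $x^r$. If $s=2$, then $w_1>w_2$ and $\gcd(F_x,F_y,F_z)=x^\rho$ with $1\le\rho\le r$.
\end{lem}
\begin{proof}
Every monomial of $f$ has degree at least $1/w_1$. The $x$-axis is not critical, so $f$ contains $x^a$ times a variable for some $a$. Here $a<1/w_1$. This forces $a=r=\lceil1/w_1\rceil-1$ and proves the first assertion.

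Let $s=2$, and let $G$ be the greatest common divisor, of degree $\rho\ge1$. It is both homogeneous and weighted homogeneous, and $G(1,0,0)\ne0$. Hence it involves only variables of weight $w_1$. If there were two or more of these, a linear change among them would move a zero of $G$ to $(1,0,0)$. This contradicts the first assertion in the new coordinates.
\end{proof}

When $s=2$ we may thus take $S=\C[Y,Z]$, and $\q$ is $(X,u)$-primary. For large $N$, the module $\Gamma$ is the quotient of
\[
\Gamma_N=S[X,u]\big/\big((\tilde f_x,\tilde f_y,\tilde f_z)+(X,u)^N\big)
\]
by its $S$-torsion. Propositions \ref{prop:euler} and \ref{prop:dual} give
\begin{equation}\label{eq:three}
\mu_k-\mu_0-B_k(r,r)=\dim\Hom_S(\Gamma,S)_{k-2r}=\sum_{i=1}^\lambda(k-2r+1+\nu_i)_+ .
\end{equation}

\subsection{Proof of Main Theorem \ref{thm:B}}
We use the description of equivariant bundles by filtrations, as in \cite{Kl}. At $Y=Z=1$, the chain rule and Euler's relation give
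\begin{equation}\label{eq:chain}
g_X=\tilde f_x,\qquad (r+1)g+ug_u=X\tilde f_x+\tilde f_y+\tilde f_z,\qquad g=w_1X\tilde f_x+w_2\tilde f_y+w_3\tilde f_z .
\end{equation}
As $w_2\ne w_3$, the ideal $(g,g_X,ug_u)$ is the specialization of $I$ at $Y=Z=1$. If $T\ne0$, then $(0,1,1)$ is a critical point of $F$. Its orbit under the ordinary and weighted scalings is two-dimensional, so $s=2$. Thus for $s\le1$ we have $T=0$, and Main Theorem \ref{thm:A}(1) applies.

Let $s=2$. Give $X,Y,Z,u$ the weights $w_1,w_2,w_3,0$. Then $\Gamma_N$, $\Gamma$ and $\overline\Gamma$ are bigraded by
\[
(\alpha,\beta)=(\wt-w_2\deg,\ \wt-w_3\deg).
\]
With $\delta=w_2-w_3$, the bidegrees of $X,u,Y,Z$ are
\[
(w_1-w_2,w_1-w_3),\qquad(w_2,w_3),\qquad(0,\delta),\qquad(-\delta,0).
\]
Every bigraded module over $S[1/YZ]$ is free, since nonzero bihomogeneous elements of this ring are units. So the three modules agree after inverting $YZ$. Their common fibre at $Y=Z=1$ is $T/(X,u)^NT$. It does not depend on $N$, so it equals $T$.

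Choose a bihomogeneous basis $e_i$ of $\overline\Gamma$, of bidegrees $(\alpha_i,\beta_i)$. It maps to a basis of $T$, and $\nu_i=(\beta_i-\alpha_i)/\delta$. Since $\overline\Gamma/\Gamma$ has finite length, $\Gamma[1/Y]=\overline\Gamma[1/Y]$. Consider the image in $T$ of the part of this module with first degree at least $\alpha$. Computed from the generators $X^iu^j$, it is $T^{\ge\alpha}$. Computed from the basis, it is the span of the $e_i$ with $\alpha_i\ge\alpha$.

Inverting $Z$ instead shows that $T_{\le\beta}$ is spanned by the $e_i$ with $\beta_i\le\beta$. So the $e_i$ give an adapted basis with levels $(\alpha_i,\beta_i)$. The levels of any adapted basis are determined by the numbers $\dim(T^{\ge\alpha}\cap T_{\le\beta})$. Now apply \eqref{eq:three} and Lemma \ref{lem:tau}.\qed

\subsection{A Bound for the Rank}
We now allow $w_2=w_3$. Recall that $r=D_1$, and put $p=D_2-D_1$.

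\begin{prop}\label{prop:rank}
If $s=2$, then $\lambda\le rp$.
\end{prop}
\begin{proof}
The rank of $\Gamma_N$ is at most the dimension of its fibre at $(Y,Z)=(1,0)$. Put
\[
\varphi=u^{-r-1}f(uX,u,0),\qquad\psi=u^{-r}f_z(uX,u,0).
\]
By Euler's relation, as in \eqref{eq:chain}, the ideal $I$ specializes to $(\varphi,\varphi_X,\psi)$. Hence
\[
\lambda\le\dim\C[[X,u]]/(\varphi,\varphi_X,\psi).
\]
These three polynomials vanish at the origin. They have no common zero with $u\ne0$, since $f$ has no nonzero critical point. They have finitely many with $u=0$, by Lemma \ref{lem:cone}. So they have no common factor, and $\varphi\ne0$.

Give $u$ weight $1$ and $X$ weight $\xi=w_1/w_2-1>0$. Then $\varphi$ and $\psi$ are weighted homogeneous of weights $W$ and $W+\vartheta$, where $W=1/w_2-r-1$ and $\vartheta=1-w_3/w_2$. We have
\[
\lceil W\rceil=p,\qquad0\le\vartheta<1,\qquad W\le(r+1)\xi,
\]
the last because $(r+1)w_1\ge1$. Write $\xi=b/a$ in lowest terms. The irreducible factors of $\varphi$ are among $u$, $X$ and the binomials $X^a-cu^b$.

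Let $h=\gcd(\varphi,\varphi_X)$ have weight $\eta$. Then $\varphi/h$ is, up to a constant, the product of the distinct factors other than $u$. Let $q$ be its degree in $X$. We get $\eta+q\xi=W$, so $\eta/\xi+q-1\le r$.

The colength of $(\varphi,\varphi_X,\psi)$ is at most the sum of the colengths of $(h,\psi)$ and $(\varphi/h,\varphi_X/h)$. The weighted B\'ezout formula gives
\[
\lambda\le\frac{\eta(W+\vartheta)}{\xi}+q(q-1)\xi .
\]
There are three cases. In the last two, $u\nmid\varphi$, so $q\ge1$.

\emph{Case 1: $u\mid h$.} Then $\psi(X,0)=F_z(X,1,0)$ is nonzero and has degree at most $r$. So $W+\vartheta\le r\xi$, and $\lambda\le r\eta+rq\xi=rW$.

\emph{Case 2: $h$ is constant or a power of $X$.} If $h$ is not constant, then $\psi$ contains a power of $u$. So $W+\vartheta$ is an integer, and it equals $p$. In either event $\lambda\le p\eta/\xi+(q-1)W\le rp$.

\emph{Case 3: $u\nmid h$ and a binomial divides $h$.} Then $q\ge a$ and $\psi\ne0$. Both $W$ and $W+\vartheta$ lie in $\frac1a\mathbb Z$, so $\vartheta\le(a-1)/a\le(q-1)\xi$. Therefore
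\[
\lambda\le\eta W/\xi+(q-1)(\eta+q\xi)=W(\eta/\xi+q-1)\le rW .
\]
Since $W\le p$, the claim holds in all cases.
\end{proof}

\subsection{Proof of Main Theorem \ref{thm:C}}
For a finite set $\Lambda\subseteq\mathbb Z_{\ge0}^2$ put
\[
E_k(\Lambda)=\sum_{(i,j)\in\Lambda}(k-2r+1+i-j)_+ .
\]
Let $\Pi=\{(i,j):i<r,\ j<p\}$. If $p\ge1$, the polynomial $x^{r+1}+y^{D_2+1}+z^{D_2+1}$ has $\Gamma=S[X,u]/(X^r,u^p)$. By Lemma \ref{lem:BP} and \eqref{eq:three},
\begin{equation}\label{eq:rect}
B_k(D_1,D_2)-B_k(r,r)=E_k(\Pi).
\end{equation}
This is also true for $p=0$.

Suppose $s=2$. By Lemma \ref{lem:cone}, $V/uV=K[X]/(X^\rho)$. Hence $u^jV/u^{j+1}V\cong K[X]/(X^{c_j})$ with $r\ge\rho=c_0\ge c_1\ge\cdots$. Let $\Lambda=\{(i,j):i<c_j\}$. The monomials $X^iu^j$ with $(i,j)\in\Lambda$ form a basis of $V$ and lie in $\Gamma$. Evaluation on them embeds $\Hom_S(\Gamma,S)$ in $\bigoplus_\Lambda S(i-j)$. By \eqref{eq:three},
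\begin{equation}\label{eq:stair}
\mu_k-\mu_0-B_k(r,r)\le E_k(\Lambda).
\end{equation}
If $s\le1$, the same holds with $\Lambda=\emptyset$.

Take $(i,j)\in\Lambda\setminus\Pi$ and $(i',j')\in\Pi\setminus\Lambda$. Then $j'<p\le j$ and $i<c_j\le c_{j'}\le i'$, so $i-j<i'-j'$. Proposition \ref{prop:rank} gives $\#(\Lambda\setminus\Pi)\le\#(\Pi\setminus\Lambda)$. Hence $E_k(\Lambda)\le E_k(\Pi)$. With \eqref{eq:rect}, \eqref{eq:stair} and Lemma \ref{lem:tau}, this proves the inequality.

Clearly (a) implies (b). Assume (b) and $p\ge1$. For $k\ge2r+p-1$ every term of $E_k(\Pi)$ is positive, so the comparison above is strict unless $\Lambda=\Pi$. Thus $\rho=r$, which means that $F$ is a constant multiple of $x^{r+1}$ and $w_1=1/(r+1)$. After scaling and a Tschirnhaus transformation,
\[
f=x^{r+1}+\sum_{i<r}x^ig_i(y,z).
\]
Condition (b) is unchanged, so $\Lambda=\Pi$ in the new coordinates too. The polynomials $\tilde f_y,\tilde f_z$ have degree less than $r$ in $X$ and vanish in $V$. They are therefore divisible by $u^p$. So $f_y,f_z\in\m^{D_2}$, which gives (c).

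Assume (c). If $p=0$, Proposition \ref{prop:rank} excludes $s=2$, and (a) follows from Main Theorem \ref{thm:A}(1). If $p\ge1$, then $I\subseteq(X^r,u^p)$, so $\Gamma$ maps onto $S[X,u]/(X^r,u^p)$. As $\Gamma$ is torsion-free of rank at most $rp$, this map is an isomorphism. Now \eqref{eq:three} and \eqref{eq:rect} give (a).\qed

\section{Bounds by Sectional Milnor Numbers}\label{sec:Sectional}
\subsection{Two Lemmas}
The first lemma extends to modules the classical fact that the Hilbert function of a complete intersection in two variables drops by at most one at each step; see \cite{Ia}.

\begin{lem}\label{lem:plane}
Let $Q$ be a module of finite length over $\C[[y,z]]$, and let $\n=(y,z)$. Let $N$ and $D\le D'$ be positive integers. Suppose that $Q/\n Q$ and the socle of $Q$ have dimension at most $N$, that $\dim Q/zQ\le ND$, and that $\dim Q\le NDD'$. Then for all $k$
\[
\dim Q/\n^kQ\le N\dim\C[[y,z]]/(y^D,z^{D'},\n^k).
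\]
\end{lem}
\begin{proof}
Put $h(j)=\dim\n^jQ/\n^{j+1}Q$. Clearly $h(j)\le N(j+1)$. The kernel and cokernel of $z$ on a module of finite length have the same dimension. Hence
\[
h(j)\le\dim\n^jQ/z\n^jQ\le\dim(0:_Qz)\le ND .
\]
The Betti numbers of $\n^jQ$ are $h(j)$, $h(j)+c$ and $c$, where $c\le N$ is the dimension of its socle. So $h(j+1)\ge2h(j)-(h(j)+c)\ge h(j)-N$.

The Hilbert function of $\C[y,z]/(y^D,z^{D'})$ is $b(j)=\min\{j+1,D,(D+D'-1-j)_+\}$. If $h(j)\le Nb(j)$ for all $j<k$, we are done. Otherwise $h(j)>Nb(j)$ for some $j<k$. The two upper bounds on $h(j)$ then force $b(j)=(D+D'-1-j)_+$. The bound on the drops gives $h(j')\ge Nb(j')$ for all $j'\ge j$. Thus
\[
\sum_{j'<k}h(j')\le NDD'-N\sum_{j'\ge k}b(j')=N\sum_{j'<k}b(j').\qedhere
\]
\end{proof}

The second lemma is due to Backelin, Herzog and Ulrich \cite{BaH,HUB}. We recall the short proof.

\begin{lem}\label{lem:root}
For $g\in\m^r$ there is a square matrix $L$ with entries in $\m$ and $L^r=g\cdot\mathrm{Id}$.
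\end{lem}
\begin{proof}
For a product of $r$ elements of $\m$, take the cyclic matrix with these entries. Suppose $L$ and $L'$ work for $g$ and $g'$. Choose complex matrices with $P^r=P'^r=1$ and $PP'=\zeta P'P$, where $\zeta$ is a primitive $r$-th root of unity. Then $L\otimes1\otimes P+1\otimes L'\otimes P'$ works for $g+g'$, by the $\zeta$-binomial formula.
\end{proof}

\subsection{Proof of Main Theorem \ref{thm:D}}
By Lemmas \ref{lem:tau} and \ref{lem:BP}, only the upper bound for $\mu_k$ remains. Take general linear coordinates. The ideals $(f_1,\ldots,f_i)$ filter $J$ with quotients $\OO/(f_1,\ldots,f_{i-1})$, so
\[
\mu_k-\mu_0\le\sum_{i=0}^{n-1}\dim\OO/(f_1,\ldots,f_i,\m^k).
\]
For a finite module $M$ and $x\in\m$ there is an exact sequence
\[
M/\m^{k-1}M\xrightarrow{x}M/\m^kM\to M/(x,\m^k)M\to0 .
\]
It gives $\dim M/\m^kM\le\sum_{j\le k}\dim M/(x,\m^j)M$. Apply this to $x_n,\ldots,x_{i+1}$ in turn. Let $g_j$ be the image of $f_j$ in $\OO_i=\C[[x_1,\ldots,x_i]]$, and let $A_i=\OO_i/(g_1,\ldots,g_i)$. It suffices to prove, for $i\le n-1$ and all $k$, that
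\begin{equation}\label{eq:box}
\dim A_i/\m^kA_i\le\dim\OO_i/(x_1^{D_1},\ldots,x_i^{D_i},\m^k).
\end{equation}
Since $\dim A_i=\mu^{(i)}$, this is clear for $i\le1$.

Let $i\ge2$ and $c=i-2$, so that $D_1=\cdots=D_c=r$. Lemma \ref{lem:root} and tensor products give a free $\OO_i$-module $M$, of some rank $N$, with commuting endomorphisms $L_1,\ldots,L_c$. They satisfy $L_jM\subseteq\m M$ and $L_j^r=g_j$. The module $M$ is maximal Cohen--Macaulay over the local ring $\OO_i[L_1,\ldots,L_c]$, so every system of parameters is regular on it.

Put $U=M/(L_1,\ldots,L_c)M$ and $Q=U/(g_{i-1},g_i)U$. Raising one member of a regular sequence to the $r$-th power multiplies the colength by $r$. Therefore
\begin{align*}
\dim U/(x_{i-1},x_i)U&=N\mu^{(i-2)}/r^c\le N,\\
\dim U/(g_{i-1},x_i)U&=N\mu^{(i-1)}/r^c\le ND_{i-1},\\
\dim Q&=N\mu^{(i)}/r^c\le ND_{i-1}D_i .
\end{align*}
In particular $U$ is free of rank at most $N$ over $\C[[x_{i-1},x_i]]$. Over this ring $Q$ has the Koszul resolution $0\to U\to U^2\to U$. So $Q$ satisfies the hypotheses of Lemma \ref{lem:plane}, with $\n=(x_{i-1},x_i)$ and $(D,D')=(D_{i-1},D_i)$.

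Filter $A_i^N=M/(g_1,\ldots,g_i)M$ by adding the submodules $L^\gamma M$, for $\gamma\in\{0,\ldots,r-1\}^c$, one at a time in order of decreasing $|\gamma|$. Each successive quotient is the image of $Q$ under $L^\gamma$. Since $L^\gamma\n^{k-|\gamma|}M\subseteq\m^kM$, we get
\[
N\dim A_i/\m^kA_i\le\sum_\gamma\dim Q/\n^{k-|\gamma|}Q .
\]
Lemma \ref{lem:plane} now gives \eqref{eq:box}.\qed

\section{Applications: Explicit Formulas in Three Variables}\label{sec:Appl}
\subsection{Dependence on the Coefficients}
\begin{example}\label{ex:1}
Let $f_\gamma=x^4+\gamma x^2y^3+y^6+z^7$ with $\gamma^2\ne4$. Here $r=3$ and
\[
V=K[X,u]/(2X^3+\gamma Y^3Xu,\ \gamma X^2u+2Y^3u^2,\ u^3).
\]
Give $X,u$ the weights $1,2$. The first two equations form a complete intersection of length $6$ with socle of weight $4$, so the third is redundant. For $\gamma=0$, the module $\Gamma$ has the basis $1,X,X^2,u,Xu,X^2u$. For $\gamma\ne0$, the last element is replaced by $u^2$. By \eqref{eq:three},
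\[
\tau_k(f_\gamma)=\tau_k(f_0)-(k-4)_++(k-7)_+\qquad(\gamma\ne0).
\]
So $\tau_k$ is below the Brieskorn--Pham value for every $k$ exceeding the multiplicity.
\end{example}

\begin{example}\label{ex:2}
The difference can be unbounded in $k$. Let $f_\gamma=x^3+y^9+z^{18}+\gamma xy^5z^2$ with $\gamma\ne0$ small. Then
\[
\Gamma=S[X,u]/(3X^2+\gamma Y^5Z^2u^5,\ Xu^5,\ u^6).
\]
This module is free, and its basis is that for $f_0$ with $Xu^5$ removed. Hence $\tau_k(f_\gamma)=\tau_k(f_0)-(k-7)_+$.

In the same way, adding $xy^2z^3$ to $x^3+y^7+z^7$ removes $Xu^3$ and lowers $\mu_k$ by $(k-5)_+$. This agrees with the values $200$ and $199$ computed for $k=6$ in \cite{FGRS}.
\end{example}

\subsection{The Remaining Cases of the Seventh Normal Form}
Let
\[
f=x^ay+xy^b+xz^c+y^dz^e,\qquad(a-1)(be+cd)=(ab-1)c,\qquad a,b\ge2,
\]
have an isolated critical point, and put $\sigma=d+e-1$. The cases in which \cite[Section 7.1]{HYZ} gives only an inequality are
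\begin{enumerate}
\item[(I)] $2\le c<\min\{a,b,\sigma\}$, $d\ge1$ and $1\le e\le c-1$;
\item[(II)] $b<\min\{a,c,\sigma\}$, $2\le d\le b-1$ and $\sigma<a$.
\end{enumerate}
(When $c<a$, the relation between the exponents forces $e\le c$.)

\begin{notation}
Put
\[
(r,v,v',p)=\begin{cases}(c,\ e,\ d,\ \min\{a,b\}-c)&\text{in case (I)},\\(b,\ d,\ e,\ \min\{a,c\}-b)&\text{in case (II)},\end{cases}
\]
and let $l=\sigma-r$ and $l'=\min\{l,p-l\}$. In case (II) with $a<c$, put $\kappa=c-a$ and
\[
\omega=\min\{\kappa+l',\,p-l'\},\qquad
\xi_j=(a-1)\lfloor j/\kappa\rfloor+\chi\big(j\ge(d-1)\kappa\big),\qquad\zeta_j=e\,\chi(j\ge l).
\]
Here $\chi$ is $1$ if the condition holds and $0$ otherwise. In all other cases put $\omega=0$. Write $[N]=1+t+\cdots+t^{N-1}$, with $[N]=0$ for $N\le0$.
\end{notation}

\begin{thm}\label{thm:VII}
In cases \textup{(I)} and \textup{(II)},
\[
\mathbb A_f(t)=\frac{\mu_0}{1-t}+\frac{3t-t^2-3t^{r+1}+t^{2r+1}}{(1-t)^4}+\frac{t\,\mathbb P(t)}{(1-t)^2},
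\]
where
\[
\mathbb P(t)=t^{2r-v+1}[v-1][p]+t^{r+1}[r-v][\min\{l,p\}]+t^{r+v'}[l']+\sum_{j=0}^{\omega-1}t^{a+b-1+j+\xi_j+\zeta_j}.
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:VII}}
Let $(W,W')=(Z,Y)$ in case (I) and $(W,W')=(Y,Z)$ in case (II). Then $F=XW^r$, so $s=2$ and we take $S=\C[X,W']$. Both $W$ and $u$ are nilpotent in $V$. By Main Theorem \ref{thm:A} we must show that $\sum_it^{2r-1-\nu_i}=\mathbb P(t)$.

We write $\doteq$ for equality up to a nonzero complex factor. Let $M_1,\ldots,M_4$ be the monomials of $f$, in the order written, divided by $u^{r+1}$. Then
\[
X\tilde f_x=aM_1+M_2+M_3,\qquad Y\tilde f_y=M_1+bM_2+dM_4,\qquad Z\tilde f_z=cM_3+eM_4 .
\]
By the relation between the exponents, the vanishing of these three elements is equivalent to
\begin{equation}\label{eq:M}
M_4=(a-1)M_1,\qquad cM_3=-e(a-1)M_1,\qquad bM_2=-(1+d(a-1))M_1 .
\end{equation}
Put $P_j=W^{r-1}u^j$ and $Q_j=W^{v-1}u^{l+j}$. Call $W^iu^j$ \emph{small} if it is not divisible by $u^p$, $P_0$ or $Q_0$.

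\subsubsection{Case \textup{(I)}, and case \textup{(II)} with $a\ge c$}
In case (I), the relation $M_1\doteq M_2$ says that $u^p$ times a unit of $V$ is zero. In case (II), $M_3\doteq M_1\in WM_3V$. So all the $M_i$ vanish in $V$, and
\begin{equation}\label{eq:V0}
V=K[W,u]\big/\big(u^p,\ W^r,\ W^vu^l,\ rXP_0+vW'^{v'}Q_0\big).
\end{equation}
The nonzero monomials are the small ones and the $P_j,Q_j$ with $j<l'$. The only relations among them are $rXP_j+vW'^{v'}Q_j=0$. Thus $P_j$ and $Q_j$ span $(X,W'^{v'})\cdot Q_j/X$.

Hence $\overline\Gamma$ has a basis consisting of the small monomials and the elements $Q_j/X$ with $j<l'$. The latter have degree $r-1-v'-j$. The small monomials give the first two terms of $\mathbb P$, and the $Q_j/X$ give the third.

\subsubsection{Case \textup{(II)} with $a<c$: the algebra $V$}
Here $0<l<p$ and $e<c$. The integer $q=be+cd-bc-b$ satisfies $(a-1)(q+b)=(b-1)c$, so $q\ge0$. Direct computation gives
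\[
b\big((b-d)\kappa-l\big)=\big((b-d)(a-1)-1\big)q,\qquad b\big((d-1)\kappa-p+l\big)=\big(d(a-1)+1\big)q .
\]
Hence
\begin{equation}\label{eq:ineq}
l\le(b-d)\kappa,\qquad p-l\le(d-1)\kappa .
\end{equation}
By \eqref{eq:M}, the ideal defining $V$ is generated by
\[
h_1=X^au^p+bXY^{b-1}+dZ^eY^{d-1}u^l,\qquad h_2=Z^eY^du^l-(a-1)X^aYu^p
\]
and $(Y-\theta u^\kappa)u^p$, where $\theta\doteq Z^c/X^{a-1}$. So $V/u^pV$ is the algebra \eqref{eq:V0}, while
\[
u^pV\cong K[Y][[u]]\big/\big(((h_1,h_2):u^p)+(Y-\theta u^\kappa)\big).
\]
To compute the colon ideal, put
\[
h_3=u^lh_1-bXZ^{-e}Y^{b-d-1}h_2=dZ^eY^{d-1}u^{2l}+X^au^p\big(u^l+b(a-1)XZ^{-e}Y^{b-d}\big).
\]
If a combination of $h_1$ and $h_2$ is divisible by $u^p$, reduction modulo $u^l$ shows that the coefficient of $h_1$ is divisible by $u^l$. So the combination has the form $\alpha h_3+\beta h_2$. Such an element is divisible by $u^p$ exactly when $d\alpha u^l+\beta Y\in(u^{p-l})$. Therefore $(h_1,h_2)\cap(u^p)$ is generated by
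\[
h_3,\ \ u^{p-l}h_2\quad\text{if }p\le2l;\qquad\qquad u^{p-2l}h_3,\ \ h_4\quad\text{if }p>2l,
\]
where
\[
h_4=Yh_3-du^lh_2=X^aYu^p\big((1+d(a-1))u^l+b(a-1)XZ^{-e}Y^{b-d}\big).
\]
Substitute $Y=\theta u^\kappa$. By \eqref{eq:ineq}, the elements $h_2,h_3,h_4$ have orders $p+\kappa$, $p+l$, $p+\kappa+l$ in $u$. There is no cancellation, because any competing term carries a higher power of $Z$. Thus $u^pV$ has the basis $u^{p+j}$ with $0\le j<\omega$.

\subsubsection{Case \textup{(II)} with $a<c$: the module $\overline\Gamma$}
Put $U_j=X^{-\xi_j}Z^{-\zeta_j}u^{p+j}$, which is zero for $j\ge\omega$. The small monomials, the $Q_j/X$ with $j<l'$, and the $U_j$ with $j<\omega$ form a basis of $V$. Their degrees give $\mathbb P(t)$. Let $\Gamma'$ be their $S$-span. It remains to show that $\Gamma\subseteq\Gamma'$, with equality at every height one prime. Since $\Gamma'\subseteq\Gamma[1/XZ]$, equality needs checking only at $(X)$ and $(Z)$.

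The ideal $u^p\Gamma$ is spanned by the elements $Y^iu^{p+j}=\theta^iu^{p+j+i\kappa}$. So it lies in the span of the $X^{-(a-1)\lfloor j/\kappa\rfloor}u^{p+j}$, and equals this span at $(X)$ and at $(Z)$. By \eqref{eq:M} it contains
\[
Y^b\doteq X^{a-1}Yu^p\qquad\text{and}\qquad Y^du^l\doteq XZ^{c-e}u^{p+\kappa}.
\]
Hence $\Gamma$ is spanned by $u^p\Gamma$, the small monomials, the $P_j$ with $j<l$, and the $Q_j$ with $j<p-l$. We use the relation $X^au^{p+j}+bXP_j+dZ^eQ_j=0$ in three ranges.
\begin{enumerate}
\item Let $j<l'$. Modulo $u^p\Gamma$, the elements $P_j$ and $Q_j$ span $(X,Z^e)\cdot Q_j/X$.
\item Let $p-l\le j<l$. Modulo $u^p\Gamma$ we have $P_j\doteq Z^eX^{-1}\theta^{d-1}u^{p+j'}$, where $j'=j-p+l+(d-1)\kappa$. By \eqref{eq:ineq}, $\omega\le d\kappa$, and $j'$ takes every value in $[(d-1)\kappa,\omega)$. So these elements lie in $\Gamma'$, and at $(X)$ they give the $U_{j'}$ with $j'\ge(d-1)\kappa$.
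\item Let $l\le j<p-l$. This range contains $[l,\omega)$. Here $P_j\doteq XZ^{c-e}\theta^{b-d-1}u^{p+j''}$, where $j''=j-l+(b-d)\kappa\ge j$. Hence $Q_j\equiv-\frac1dX^aZ^{-e}u^{p+j}$ modulo $Z\Gamma'$. So these elements lie in $\Gamma'$, and at $(Z)$ they give the $U_j$ with $j\ge l$ modulo $Z\Gamma'$.
\end{enumerate}
Thus $\Gamma\subseteq\Gamma'$, with equality at $(X)$ and, by Nakayama's lemma, at $(Z)$. So $\overline\Gamma=\Gamma'$.\qed

\end{document}
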